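\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BM}{\mathbb{M}}

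\begin{document}
\title[Exoticity index of Ruiz-Viruel systems]{The exoticity index of the Ruiz-Viruel exotic fusion systems and wreath products of the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three Ruiz-Viruel exotic fusion systems on the extraspecial group of order $7^3$ and exponent $7$ have exoticity indices $45$, $69$ and $93$. The upper bounds which Park obtained from minimal characteristic bisets are $425744$, $638620$ and $851496$. The exact values are attained by wreath products of the Monster, and every finite group attaining them is such a wreath product modulo its largest normal $7'$-subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ {\em realizes} a fusion system $\CF$ on a finite $p$-group $S$ if $S\leq G$ and $\CF=\CF_S(G)$, that is, the morphisms of $\CF$ are exactly the maps between subgroups of $S$ induced by conjugation in $G$. Here $S$ need not be a Sylow subgroup of $G$. Park~\cite{Park2010} proved that such a group exists whenever $\CF$ is saturated, and defined the {\em exoticity index}
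\[
	e(\CF)=\min\{\log_p |G:S|_p \mid G \text{ is a finite group realizing } \CF\},
\]
which is positive precisely when $\CF$ is exotic. His construction turns a left characteristic biset $X$ for $\CF$ into a realizing group $S\wr\Sigma_{|X|/|S|}$.

Ruiz and Viruel~\cite{RV} found three exotic fusion systems on the extraspecial group $S$ of order $7^3$ and exponent $7$, with $\Out_\CF(S)$ isomorphic to $D_{16}\times 3$, $6^2{:}2$ and $SD_{32}\times 3$. By the main theorem of \cite{Park2011}, each of them has a unique minimal left characteristic biset $X$, and $|X|/|S|=\frac{7^5-1}{7-1}|\Out_\CF(S)|$. This gives the upper bounds $425744$, $638620$ and $851496$ for $e(\CF)$, and shows that no other left characteristic biset does better. Later Gelvin and Reeh~\cite{GelvinReeh} proved that every saturated fusion system has a unique minimal characteristic biset, Park~\cite{Park2016} extended his construction to nonsaturated systems, and Warraich~\cite{Warraich} considered the index in further examples. We are not aware of any improvement of the three bounds above, or of any exotic fusion system whose index has been determined.

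In this paper we minimize over all finite groups, whether or not they come from bisets.

\begin{thm} \label{T:main1}
Let $\CF$ be a Ruiz-Viruel exotic fusion system on the extraspecial group $S$ of order $7^3$ and exponent $7$. Then
\[
	e(\CF)=|\Out_\CF(S)|-3.
\]
Thus $e(\CF)=45$, $69$, $93$ for $\Out_\CF(S)\cong D_{16}\times 3$, $6^2{:}2$, $SD_{32}\times 3$, respectively.
\end{thm}

The upper bound comes from the Monster $\BM$. It contains a copy of $S$ in which all eight subgroups of order $7^2$ have automizers containing $\SL_2(7)$. The fusion system induced on this copy is not saturated. However, if we embed $S$ diagonally in a product of $|\Out_\CF(S)|/6$ copies of $\BM$, with a suitable twist in each coordinate, then the unwanted morphisms disappear, and the missing ones are supplied by permuting the coordinates. The group is described in Theorem~\ref{T:construction}.

One may ask whether the minimum can also be reached without the Monster. It cannot.

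\begin{thm} \label{T:main2}
Let $\CF$ and $S$ be as in Theorem~\ref{T:main1}, and let $G$ be a finite group realizing $\CF$ with $|G:S|_7=7^{e(\CF)}$. Then
\[
	G/O_{7'}(G)\cong \BM\wr H,
\]
where $H$ is a transitive permutation group of degree $|\Out_\CF(S)|/6$ and of order prime to $7$.
\end{thm}

This theorem and the lower bound in Theorem~\ref{T:main1} are proved together as Theorem~\ref{T:lower}. Like the exoticity proofs in \cite[\S 9]{BLO} and \cite{RV}, on which its outline is modeled, the argument reduces to simple groups and depends on their classification. Since $S$ is no longer a Sylow subgroup, we have to consider all simple groups with Sylow $7$-subgroups of order up to $7^{96}$. We control them by bounding from below the degrees of the representations of $S$ which they would afford.

{\bf Organization of the paper:} \S\ref{S:ample} sets up notation and introduces ample embeddings of $S$. In \S\ref{S:modules} we bound the dimensions of stable modules in characteristic $7$. The ample embeddings in the Monster are studied in \S\ref{S:monster} and used in \S\ref{S:construction} to construct the realizing groups. The other simple groups are treated in \S\ref{S:simple}, and the proofs of both theorems are completed in \S\ref{S:lower}.

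\section{Ruiz-Viruel systems and ample embeddings} \label{S:ample}

Throughout the paper $p=7$, and
\[
	S=\la x,y\ra,\qquad z=xyx^{-1}y^{-1},
\]
is extraspecial of order $p^3$ and exponent $p$. We view $\ol S=S/\la z\ra$ as a plane over $\BF_p$. Its eight lines are the images $\ol V$ of the maximal subgroups $V$ of $S$, which are elementary abelian of order $p^2$. We identify $\Out(S)$ with $\GL(\ol S)$; it acts on $\la z\ra$ through the determinant. The class of $\alpha\in\Aut(S)$ in $\Out(S)$ is written $[\alpha]$. For a finite group $G$ we put $v(G)=\log_p|G|_p$, and $\rho_G$ denotes the regular character. Names of groups follow \cite{Atlas}.

The letter $\CF$ always stands for one of the three exotic fusion systems on $S$, and
\[
	W=\Out_\CF(S).
\]
We need only the following facts from \cite{RV} (see also \cite[\S 5]{Park2011}): $\CF$ is saturated, $W$ is nonabelian of order $48$, $72$ or $96$, and $\Aut_\CF(V)\geq\SL(V)$ for every maximal subgroup $V$ of $S$. As $W$ is a nonabelian $p'$-group, Maschke's theorem shows that $W$ is absolutely irreducible on $\ol S$.

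\begin{dfn}
Let $G$ be a finite group containing $S$. We call $S$ {\em ample} in $G$ if $\Aut_G(V)\geq\SL(V)$ for every maximal subgroup $V$ of $S$.
\end{dfn}

So $S$ is ample in every group realizing $\CF$. The advantage of this weaker property is that it passes to sections.

\begin{lem} \label{T:ample}
Suppose that $S$ is ample in $G$.
\begin{enumerate}
\item All nonidentity elements of $S$ are conjugate in $G$.
\item A homomorphism $G\to G_1$ is trivial or injective on $S$. In the second case the image of $S$ is ample in $G_1$.
\item The normal closure $N$ of $S$ in $G$ is perfect, and $S$ is ample in $N$.
\item If $\wh G\to G$ is an epimorphism whose kernel is a central $p'$-group, then the unique lift of $S$ is ample in $\wh G$.
\item Let $U$ be a $G$-module over a field of characteristic different from $p$ on which $S$ acts nontrivially. Then the (Brauer) character of $U|_S$ is $b\rho_S+s1_S$ for integers $b\geq 1$ and $s\geq -b$. In particular $\dim U\geq 342$.
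\end{enumerate}
\end{lem}

\begin{proof}
Each $V$ contains $z$, and $\SL(V)$ is transitive on $V-\{1\}$. This gives (1), and (2) follows. In (3), we have $z\in[N,N]$, so $S\leq [N,N]$ by (1) and $N=[N,N]$. The group $\Aut_N(V)$ is normal in $\Aut_G(V)$ and contains $\Aut_S(V)$, so it contains $\SL(V)$. Part (4) holds because the preimage of any subgroup of $S$ has a unique Sylow $p$-subgroup. In (5), the character takes a constant value $s$ on $S-\{1\}$, so it has the form $b\rho_S+s1_S$. Here $b$ and $b+s$ are the multiplicities of a nontrivial linear character and of the trivial character, and $b\neq0$ because $S$ acts nontrivially.
\end{proof}

\section{Stable modules in characteristic $p$} \label{S:modules}

In this section we find a substitute for Lemma~\ref{T:ample}(5) in characteristic $p$. Let $K$ be an algebraically closed field of characteristic $p$. All modules are finite dimensional, and $\rk_U(f)$ is the rank of $f\in KS$ on a module $U$. Let $J$ and $I_V$ be the augmentation ideals of $KS$ and $KV$, and set
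\[
	X=x-1,\qquad Y=y-1,\qquad Z=z-1.
\]
Since $XY-YX=Zyx$, we have $Z\in J^2$ and $XY-YX\equiv Z \bmod J^3$.

\begin{dfn}
A $KS$-module $U$ is {\em $\CF$-stable} if $\varphi^*U\cong U|_P$ for all $P\leq S$ and $\varphi\in\Hom_\CF(P,S)$. It is {\em $\SL$-stable} if this holds for all maximal subgroups $P$ of $S$ and all $\varphi\in\SL(P)$.
\end{dfn}

The restriction to $S$ of a $KG$-module is $\SL$-stable if $S$ is ample in $G$, and $\CF$-stable if $G$ realizes $\CF$.

\begin{lem} \label{T:rank}
Let $0\leq s\leq m\leq p-2$. Let $U$ be a $KS$-module with $Z^{s+1}U=0$ and with $I_V^{m+1}U=0$ for every maximal subgroup $V$. Then for every $f\in X^m+J^{m+1}$,
\[
	\rk_U(f)\geq (s+1)\rk_U(X^{m-s}Z^s).
\]
\end{lem}

\begin{proof}
Filter $R=KS/\mathrm{Ann}(U)$ by the images of the powers of $J$. The associated graded algebra $\gr R$ is generated by the classes $\xi,\eta$ of $X,Y$ in degree $1$. The class $\zeta=\xi\eta-\eta\xi$ of $Z$ in degree $2$ is central, and $\zeta^{s+1}=0$. The hypothesis for $V=\la z,xy^t\ra$ gives
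\[
	(\xi+t\eta)^{m+1-c}\zeta^c=0\qquad (t\in\BF_p,\ 0\leq c\leq m+1).
\]
The left side is a polynomial in $t$ of degree less than $p$, so all its coefficients vanish. Hence, whenever $a+b+c=m+1$,
\begin{equation} \label{E:sym}
	\sigma_{a,b}\,\zeta^c=0,
\end{equation}
where $\sigma_{a,b}$ is the sum of all words in $a$ letters $\xi$ and $b$ letters $\eta$. Now $\sigma_{a,b}$ equals $\binom{a+b}{a}\xi^a\eta^b$ plus a linear combination of the $\xi^{a-i}\eta^{b-i}\zeta^i$ with $i\geq1$, and the binomial coefficient is nonzero in $K$. It follows that any monomial $\xi^a\eta^b\zeta^c$ with $a+b+c>m$ is a combination of such monomials with smaller $a+b+c$. So $\gr R$ is spanned by those with $a+b+c\leq m$ and $c\leq s$. These have degree at most $m+s$, whence
\begin{equation} \label{E:top}
	J^{m+s+1}U=0.
\end{equation}

Put $e_j=\xi^{m-j}\zeta^j$. From $\eta\xi^i=\xi^i\eta-i\xi^{i-1}\zeta$ we get $\sigma_{a,1}=(a+1)(\xi^a\eta-\frac a2\xi^{a-1}\zeta)$. Thus \eqref{E:sym} yields
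\[
	e_j\eta=\frac{m-j}{2}\,e_{j+1},\qquad \eta e_j=-\frac{m-j}{2}\,e_{j+1}\qquad(0\leq j<m).
\]
Together with \eqref{E:top}, this shows that $Y^ifY^j$ acts on $U$ as a nonzero multiple of $X^{m-s}Z^s$ if $i+j=s$, and as zero if $i+j>s$. The block matrix $(Y^ifY^j)_{0\leq i,j\leq s}$ on $U^{s+1}$ is therefore triangular with respect to the antidiagonal, and its rank is at least $(s+1)\rk_U(X^{m-s}Z^s)$. As it factors through $f\colon U\to U$, its rank is at most $\rk_U(f)$.
\end{proof}

\begin{prp} \label{T:modular}
Let $U$ be a $KS$-module on which $S$ acts nontrivially.
\begin{enumerate}
\item If $U$ is $\SL$-stable, then $J^{p-3}Z^{p-1}U\neq0$, and $\dim U\geq 35$.
\item If $U$ is $\CF$-stable, then $\dim U\geq 57$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $V$ be a maximal subgroup. Each nonzero quotient $I_V^i/I_V^{i+1}$ is an irreducible $\SL(V)$-module: it is the $i$-th symmetric power of the natural module if $i\leq p-1$, and the dual of the $(2p-2-i)$-th otherwise. By Nakayama's lemma, every $\SL(V)$-invariant ideal of $KV$ is a power of $I_V$. So the annihilator of $U$ in $KV$ is $I_V^{\ell_V+1}$ for some $0\leq \ell_V\leq 2p-2$. Let $\ell\geq1$ be the largest of the $\ell_V$, and choose the generators of $S$ so that it is attained at $V=\la x,z\ra$. Stability under $x\mapsto z$, $z\mapsto x^{-1}$ gives
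\begin{equation} \label{E:swap}
	\rk_U(X^aZ^c)=\rk_U(X^cZ^a)>0\qquad(a+c=\ell,\ 0\leq a,c\leq p-1).
\end{equation}

If $\ell\leq p-2$, then Lemma~\ref{T:rank} with $m=s=\ell$ gives $\rk_U(X^\ell)\geq(\ell+1)\rk_U(Z^\ell)$, contrary to \eqref{E:swap}. So $\ell=p-1+r$ with $r\geq 0$. Let
\[
	d=\rk_U(X^{p-1}Z^r)=\rk_U(X^rZ^{p-1})>0.
\]
Suppose that $r<p-3$. We have $y^{-1}Xy=xz-1=X+xZ$, and therefore
\[
	X^{p-1}Z^r-y^{-1}(X^{p-1}Z^r)y=fZ^{r+1},\qquad
	f=-\sum_{i=1}^{p-1}\binom{p-1}{i}X^{p-1-i}x^iZ^{i-1}.
\]
Thus $f$ has rank at most $2d$ on $U'=Z^{r+1}U$. On the other hand $f\in X^{p-2}+J^{p-1}$, and $U'$ satisfies the hypotheses of Lemma~\ref{T:rank} with $m=p-2$ and $s=p-2-r$. Hence
\[
	2d\geq\rk_{U'}(f)\geq (p-1-r)\rk_{U'}(X^rZ^{p-2-r})=(p-1-r)d\geq 3d,
\]
a contradiction. So $r\geq p-3$ and $X^{p-3}Z^{p-1}U\neq0$. In particular $\dim Z^{p-1}U\geq p-2$. This dimension is the number of Jordan blocks of size $p$ of $z$, so $\dim U\geq p(p-2)=35$.

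(2) Let $B=Z^{6}U$ and $B_i=J^iB/J^{i+1}B$. By (1), $B_0,\dots,B_4$ are nonzero. Since $z$ acts trivially on $B$, the space $J/J^2\cong K\otimes\ol S$ acts on $\bigoplus_i B_i$ by commuting operators of degree one. Suppose that $\dim B_i=1$ for some $1\leq i\leq 3$. Then $B_i$ is spanned by $\lambda w$ for some $\lambda\in J/J^2$ and $w\in B_{i-1}$, and $\mu w=0$ for some nonzero $\mu\in J/J^2$. So $\mu B_i=0$. As $B_{i+1}\neq0$, the annihilator of $B_i$ in $J/J^2$ is a line. It is $W$-invariant by $\CF$-stability, which contradicts the absolute irreducibility of $W$.

Thus $\dim B\geq 8$ and $\dim U\geq56$. If equality holds, then $U$ is free of rank $8$ over the commutative ring $K\la z\ra$, and $S$ acts linearly over this ring. The determinant of $z$ is then $z^8\neq1$, which is impossible because $z$ is a commutator.
\end{proof}

\section{Ample embeddings in the Monster} \label{S:monster}

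We use the following facts about the Monster. The $7$-local subgroups were determined by Wilson~\cite{Wilson}; see also \cite{Atlas} and \cite[Table 1]{DLP}, and \cite{ParkerSemeraro} for a treatment in terms of fusion systems.

\begin{enumerate}
\item[(M1)] $v(\BM)=6$ and $\Out(\BM)=1$.
\item[(M2)] There are two classes of elements of order $7$ in $\BM$. Their centralizers are $7\times He$ and $Q{:}D$, where $Q$ is extraspecial of order $7^5$ and exponent $7$, and $D\cong 2.A_7$ is the nonsplit double cover of $A_7$, acting faithfully on $Q/Z(Q)$.
\item[(M3)] There are elementary abelian subgroups $E$, $E'$ of order $7^2$ with $N_\BM(E)\cong 7^2{:}\SL_2(7)$ and $N_\BM(E')\cong 7^{2+1+2}{:}\GL_2(7)$. Here $C_\BM(E)=E$, $\Aut_\BM(E)=\SL(E)$ and $\Aut_\BM(E')\geq\SL(E')$.
\end{enumerate}

Suppose that $S\leq\BM$. Then $z$ is a commutator in its centralizer, so $C_\BM(z)=Q{:}D$. The commutator map makes $\ol Q=Q/\la z\ra$ a symplectic space of dimension $4$ on which $D$ acts by isometries.

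This applies in particular to a Sylow $7$-subgroup of $N_\BM(E)$, which is isomorphic to $S$. In that case $z\in E$, and $E\not\leq Q$ because $C_\BM(E)=E$. For $u\in E-Q$ we get $C_Q(u)=\la z\ra$, so commutation with $u$ embeds $C_{\ol Q}(u)$ in $\la z\ra$. Since $v(D)=1$, we conclude that every element $u$ of order $7$ of $D$ has a single Jordan block on $\ol Q$. Its invariant subspaces are thus the
\[
	\ol Q_i=(u-1)^i\ol Q\qquad(0\leq i\leq 4),
\]
and $\ol Q_3=C_{\ol Q}(u)=\ol Q_1^\perp$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $g\in N_\BM(\la z\ra)$ conjugate $uQ$ to $u^aQ$ and act on $\ol Q/\ol Q_1$ as the scalar $b$. Then $g$ acts on $\ol Q_i/\ol Q_{i+1}$ as $a^ib$, and hence on $\la z\ra$ as $a^3b^2$.
\end{itemize}

\begin{lem} \label{T:not in Q}
If $S$ is ample in $\BM$, then $S\not\leq Q$.
\end{lem}

\begin{proof}
Call a $1$-dimensional subspace of $\ol Q$ {\em special} if it is fixed by a subgroup of order $7$ of $D$. The only involution of $D$ is central. It commutes with a single Jordan block, so it acts as $-1$. Hence the stabilizer in $D$ of a nonzero vector has odd order and embeds in $A_7$. It has at most one subgroup of order $7$, because a solvable transitive group of degree $7$ has a normal Sylow $7$-subgroup. So the special subspaces are in $D$-equivariant bijection with the $120$ Sylow $7$-subgroups of $A_7$.

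Suppose that $S\leq Q$, so that $\ol S$ is a nondegenerate plane in $\ol Q$. Let $V$ be a maximal subgroup of $S$. If $\ol V$ is not special, then $C_Q(V)$ is a normal Sylow $7$-subgroup of $C_\BM(V)$. Its derived subgroup $\la z\ra$ is then normal in $N_\BM(V)$, contrary to ampleness. So all eight $1$-dimensional subspaces of $\ol S$ are special.

Let $u\in D$ be an element of order $7$ fixing one of them, so that $\ol Q_3\leq\ol S$, and let $B\leq D$ be a Frobenius group of order $21$ containing $u$. The only $u$-invariant plane $\ol Q_2$ is totally isotropic. Thus the $B$-orbit of $\ol S$ has length $7$ or $21$. Distinct planes in this orbit meet in $\ol Q_3$, so length $21$ would give $1+21\cdot7>120$ special subspaces. Therefore $\ol S$ is invariant under an element $h\in B$ of order $3$.

Apply $(*)$ to $h$. We have $a^3=b^3=1$ and $a^3b^2=1$, so $b=1$ and $h$ is trivial on $\ol Q_3$ and on $\ol Q/\ol Q_1$. Since $\ol S\cap\ol Q_1=\ol Q_3$, it follows that $h$ is trivial on $\ol S$. The image of $h$ in $A_7$ thus normalizes eight Sylow $7$-subgroups. But it lies in the conjugacy class of the $280$ products of two disjoint $3$-cycles, and each Sylow $7$-normalizer contains $14$ of these. So it normalizes exactly $120\cdot14/280=6$ Sylow $7$-subgroups, a contradiction.
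\end{proof}

For a line $L$ of $\ol S$, let $A(L)$ be the group of those elements of $\GL(\ol S)$ which stabilize $L$ and act as $a$ on $\ol S/L$ and as $a^4$ on $L$, for some $a\in\BF_7^\times$. It has order $42$. Its subgroup of order $7$ is trivial on $L$ and on $\ol S/L$, and permutes the other seven lines transitively.

\begin{prp} \label{T:monster}
\begin{enumerate}
\item If $S$ is ample in $\BM$, then $|\Out_\BM(S)|$ divides $42$.
\item Let $V_0$ be a maximal subgroup of $S$. There is an ample embedding $S\leq\BM$ with $\Out_\BM(S)=A(\ol V_0)$, such that every maximal subgroup $V\neq V_0$ has $\Aut_\BM(V)=\SL(V)$ and is not $\BM$-conjugate to $V_0$.
\end{enumerate}
\end{prp}

\begin{proof}
Consider any embedding $S\leq\BM$ with $S\not\leq Q$, and take $u\in S-Q$. Then $S\cap Q$ is a maximal subgroup of $S$, with image $\ol Q_3$ in $\ol Q$. Let $g\in N_\BM(S)$. In the notation of $(*)$, $g$ acts as $a$ on $\ol S/\ol Q_3$ and as $a^3b$ on $\ol Q_3$, so it acts on $\la z\ra=[S,S]$ as $a^4b$. Comparing with $(*)$ gives $b=a$. Thus
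\begin{equation} \label{E:out}
	\Out_\BM(S)\leq A(\ol{S\cap Q}).
\end{equation}
By Lemma~\ref{T:not in Q}, this proves (1).

For (2), identify $S$ with a Sylow $7$-subgroup of $N_\BM(E)$. We have seen that $E\not\leq Q$. As $\Out(S)$ is transitive on lines, we may arrange that $S\cap Q=V_0$. The normalizer of $S$ in $N_\BM(E)$ induces a group of order $6$ on $E/\la z\ra$. Also $N_{QS}(S)>S$ and $C_\BM(S)\leq C_\BM(E)\leq S$, so $7$ divides $|\Out_\BM(S)|$. Hence equality holds in \eqref{E:out}, and every $V\neq V_0$ is conjugate to $E$.

Finally, $QS$ is a Sylow $7$-subgroup of $\BM$ with center $\la z\ra$ and second center $V_0$. So $V_0$ is its only normal subgroup of order $7^2$. Since $v(N_\BM(E'))=6$, the group $V_0$ is conjugate to $E'$. The remaining assertions follow from (M3).
\end{proof}

\section{Finite groups realizing Ruiz-Viruel exotic systems} \label{S:construction}

We first find a subgroup of $W$ which the Monster can realize. Let $V=\la z,u\ra$ be a maximal subgroup of $S$. The automorphism $z\mapsto z^5$, $u\mapsto u^3$ lies in $\SL(V)$ and normalizes $\Aut_S(V)$, so by saturation it extends to an $\CF$-automorphism of $S$. The corresponding element $w\in W$ has determinant $5$ and eigenvalue $3$ on $\ol V$, so its other eigenvalue is $4=3^4$. Let $L_0$ be the eigenline for $4$. Then
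\[
	W_0:=\la w\ra\leq W\cap A(L_0),\qquad |W_0|=6,
\]
and $w^2$ generates the group of scalars of order $3$.

\begin{thm} \label{T:construction}
Let $k=|W|/6$, and let $H\leq\Sigma_k$ be the permutation group induced by $W$ on $W/W_0$. Then $\BM\wr H$ realizes $\CF$. In particular, $e(\CF)\leq |W|-3$.
\end{thm}

\begin{proof}
Embed $S$ in $\BM$ as in Proposition~\ref{T:monster}(2), with $\ol V_0=L_0$. Choose $\alpha_1,\dots,\alpha_k\in\Aut_\CF(S)$ representing the left cosets of $W_0$ in $W$. Let $G=\BM\wr H$, and define
\[
	\iota\colon S\to\BM^k\leq G,\qquad \iota(u)=(\alpha_1^{-1}(u),\dots,\alpha_k^{-1}(u)).
\]
Let $\mathcal G$ and $\mathcal B$ be the fusion systems on $S$ induced through $\iota$ by $G$ and by its base group $\BM^k$. We must show that $\mathcal G=\CF$.

Let $\CF_j$ be the fusion system obtained by transporting $\CF_S(\BM)$ along $\alpha_j$. Conjugation in $\BM^k$ is coordinatewise, so $\mathcal B=\bigcap_j\CF_j$. Each $\CF_j$ has the properties listed in Proposition~\ref{T:monster}(2), with distinguished line $L_j=[\alpha_j]L_0$. Since $W$ is irreducible, the lines $L_1,\dots,L_k$ are not all equal.

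Step 1: $\CF\subseteq\mathcal G$. Let $\alpha\in\Aut_\CF(S)$, and let $\sigma\in H$ be the permutation it induces. Then $\alpha\alpha_j=\alpha_{\sigma(j)}\beta_j$ with $[\beta_j]\in W_0\leq\Out_\BM(S)$. So $\beta_j$ is conjugation by some $m_j\in N_\BM(S)$, and
\[
	\alpha_{\sigma(j)}^{-1}(\alpha(u))=m_j\,\alpha_j^{-1}(u)\,m_j^{-1}\qquad(u\in S).
\]
As $\sigma$ moves the $j$-th coordinate to the $\sigma(j)$-th, the element $g_\alpha=\sigma\cdot(m_1,\dots,m_k)$ satisfies $g_\alpha\iota(u)g_\alpha^{-1}=\iota(\alpha(u))$. Thus $\mathcal G$ contains $\Aut_\CF(S)$. It also contains $\SL(V)$ for every maximal subgroup $V$, because every $\CF_j$ does. By the Frattini argument and the extension axiom, $\Aut_\CF(V)$ is generated by $\SL(V)$ and restrictions of elements of $\Aut_\CF(S)$. So $\CF\subseteq\mathcal G$ by Alperin's fusion theorem.

Step 2: $\mathcal G\subseteq\CF$. Every element of $G$ has the form $g_\alpha m$ with $\alpha\in\Aut_\CF(S)$ and $m\in\BM^k$. So it suffices to show that every morphism $\psi\colon P\to S$ of $\mathcal B$ lies in $\CF$. This is clear if $|P|\leq7$, as all nonidentity elements of $S$ are $\CF$-conjugate.

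Let $P=S$, and choose $i,j$ with $L_i\neq L_j$. Since $[\psi]\in A(L_i)\cap A(L_j)$, it acts on $L_j$ and $L_i$ as scalars $a$ and $a^4$, and moreover $a=(a^4)^4=a^4$. So $[\psi]$ is a scalar of order dividing $3$, and it lies in $W_0$.

Let $P=V$ have order $7^2$, and put $V'=\psi(V)$. Both $\mathcal B$ and $\CF$ contain $\SL(V)$, so we may assume that $\psi(z)=z$. Take $u\in V-\la z\ra$ and put $u'=\psi(u)$. We claim that
\[
	\ol{u'}-\ol u\in L_j\qquad(1\leq j\leq k).
\]
If one of $\ol V$, $\ol{V'}$ equals $L_j$, then so does the other, and the claim holds. Otherwise there is $\tau\in\Aut_{\CF_j}(S)$, trivial on $L_j$ and on $\ol S/L_j$, with $\tau(V')=V$. Then $\tau\psi$ lies in $\Aut_{\CF_j}(V)=\SL(V)$ and fixes $z$, so it is trivial on $\ol V$. Thus $[\tau]\ol{u'}=\ol u$, and the claim holds again. Since the $L_j$ are not all equal, we get $\ol{u'}=\ol u$. So $\psi\in\Aut_S(V)$.

This proves that $G$ realizes $\CF$. As $H$ is a $7'$-group, $v(G)=6k=|W|$.
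\end{proof}

\section{Ample embeddings in the other simple groups} \label{S:simple}

We now invoke the classification of finite simple groups. The orders, automorphism groups and Schur multipliers used below can be found in \cite{Atlas} and \cite[Chapters 2, 5, 6]{GLS3}. We begin with a standard fact about invariant forms, whose proof we include for completeness.

\begin{lem} \label{T:isometry}
Let $U$ be a nondegenerate symplectic, unitary or orthogonal space over a finite field $F$ of characteristic different from $7$, of even dimension in the orthogonal case in characteristic $2$. Let $S$ act faithfully on $U$ by isometries. If $\alpha\in\Aut(S)$ fixes the Brauer character of $U$, then $\alpha$ is induced by an isometry of $U$.
\end{lem}

\begin{proof}
Since $U=C_U(S)\perp[U,S]$, we may assume that $U=[U,S]$. As $FS$ is semisimple, some $g\in\GL(U)$ induces $\alpha$. Let $\beta$ be the bilinear or Hermitian form on $U$, and let $*$ be its adjoint involution on the semisimple algebra $R=\mathrm{End}_{FS}(U)$. The form $\beta(gu,gu')$ is $S$-invariant, so it equals $\beta(hu,u')$ for a unit $h=h^*$ of $R$.

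We claim that $h=c^*c$ for some $c\in R$. This is immediate on a pair of simple factors of $R$ which $*$ interchanges. If $*$ preserves a simple factor, then it is nontrivial on its center. Indeed, in the unitary case it is nontrivial on $F$. In the other cases it sends each class sum of $S$ to the sum of the inverse class, and no nontrivial irreducible character of $S$ is real. On such a factor the claim holds because nondegenerate Hermitian forms of the same dimension over a finite field are equivalent.

Now $g_1=gc^{-1}$ induces $\alpha$ and preserves $\beta$. If $U$ carries a quadratic form $\kappa$, then $\kappa\circ g_1-\kappa$ is additive and $S$-invariant, so it vanishes on $[U,S]=U$.
\end{proof}

\begin{prp} \label{T:simple}
Let $T\not\cong\BM$ be a finite simple group with $v(T)\leq96$ in which $S$ is ample.
\begin{enumerate}
\item We have $v(T)\geq55$.
\item Suppose that every element of $\Aut_\CF(S)$ extends to an automorphism of $T$. Then $7$ divides $|\Out_T(S)|$ and does not divide the order of the Schur multiplier of $T$.
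\end{enumerate}
\end{prp}

\begin{proof}
Let $\theta\in\Aut(S)$ be given by $x\mapsto x$, $y\mapsto xy$. It has order $7$ and is not inner.

Case 1: $T$ is sporadic. Apart from $\BM$, the sporadic groups of order divisible by $7^3$ are $He$, $O'N$ and $Fi_{24}'$. Each has $v(T)=3$ and more than one class of elements of order $7$, contrary to Lemma~\ref{T:ample}(1).

Case 2: $T=A_n$. By Lemma~\ref{T:ample}(5) the permutation character of $S$ is $b\rho_S+s1_S$ with $b\geq1$, and $s\geq0$ as it is the number of fixed points of $z$. So $n\geq343b$. Since $v(A_{343})=57$ and $v(A_{686})=114$, we obtain (1) and $b=1$.

Assume the hypothesis of (2), and suppose that $S$ has no regular orbit. Then each orbit on which $z$ acts nontrivially has the form $S/\la u\ra$ with $u\notin\la z\ra$. The character of such an orbit is the sum of the six faithful irreducible characters and the seven linear characters trivial on $\la u,z\ra$. As $b=1$, there are exactly seven such orbits, and they determine seven distinct lines of $\ol S$. Since $\Aut(T)=\Sigma_n$, the eighth line is $W$-invariant, a contradiction. So $S$ has one regular orbit and fixes all other points. Then $\theta$ is induced by a permutation of order $7$, which lies in $T$. The Schur multiplier has order $2$.

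Case 3: $T$ is of Lie type in characteristic $7$. By Lemma~\ref{T:ample}(4), $S$ is ample in the simply connected version $\wh T$ of $T$. By Proposition~\ref{T:modular}(1), every nontrivial $\wh T$-module in characteristic $7$ has dimension at least $35$. This excludes the types $G_2$, ${}^3D_4$, $F_4$, $E_6$ and ${}^2E_6$, which have nontrivial modules of dimension at most $27$. Now $v(T)$ is a multiple of the number of positive roots. This number is at least $17^2$ for a classical group whose natural module has dimension at least $35$; it is $120$ for $E_8$ and $63$ for $E_7$. So $T=E_7(7)$, and (1) holds.

All automorphisms of $E_7(7)$ are induced by conjugation in the simply connected algebraic group. Under the hypothesis of (2), the module of dimension $56$ would therefore be stable under $\Aut_\CF(S)$ as well as $\SL$-stable. These automorphisms generate $\CF$, as we saw in the proof of Theorem~\ref{T:construction}, so the module would be $\CF$-stable. This contradicts Proposition~\ref{T:modular}(2).

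Case 4: $T$ is of exceptional Lie type in characteristic different from $7$, where we include the Suzuki, Ree and Tits groups. Then $T$ acts faithfully on a Lie algebra of dimension at most $248$, contrary to Lemma~\ref{T:ample}(5).

In the remaining cases $T=\Omega/Z(\Omega)$, where $\Omega$ is $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$, $\Omega_n^{\pm}(q)$ with $n$ even, or $\Omega_n(q)$ with $nq$ odd, and $7\nmid q$. Put $\epsilon=1$ in the linear case and $\epsilon=-1$ in the unitary case. In these two cases the order formula gives
\begin{equation} \label{E:linear}
	v(T)\geq n-2+v(\Sigma_n)\qquad\text{if } 7\mid q-\epsilon.
\end{equation}

Case 5: $7\nmid|Z(\Omega)|$. Then $S$ is ample in $\Omega$. By Lemma~\ref{T:ample}(5), $n\geq342$ and the character of $S$ on the natural module is fixed by $\theta$. Up to a power of $2$, the order of $\Omega$ is divisible by $\prod_{i=1}^{56}(q^{6i}-1)$, so $v(T)\geq56$. In the linear and unitary cases, \eqref{E:linear} shows that $7\nmid q-\epsilon$. So $\Omega$ is a normal subgroup of index prime to $7$ in the full isometry group, by which we mean $\GL_n(q)$ in the linear case. Some element of this group induces $\theta$; this is clear in the linear case, and follows from Lemma~\ref{T:isometry} otherwise. Its $7$-part lies in $\Omega$ and also induces $\theta$. The odd part of the Schur multiplier of $T$ is that of $Z(\Omega)$. This proves (1) and (2).

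Case 6: $7\mid|Z(\Omega)|$. Then $\Omega$ is linear or unitary, and $7$ divides both $n$ and $q-\epsilon$. By \eqref{E:linear}, $n\leq98$. View $T$ as a subgroup of $\PGL_n(F)$, where $F$ is the algebraic closure of $\BF_q$, and write $\wh u$ for a lift of $u\in S$ to $\GL_n(F)$. The map $u\mapsto[\wh u,\wh z]$ is a homomorphism $S\to F^\times$. Its kernel $S^\circ$ has index $1$ or $7$.

Let $V\leq S^\circ$ be a maximal subgroup of $S$. Its preimage in $\GL_n(F)$ is abelian, so $V$ lifts isomorphically to $\GL_n(F)$. Let $\chi_V$ be the character of any such lift. By ampleness, for each $\gamma\in\SL(V)$ the character $\chi_V\circ\gamma$ is the product of $\chi_V$ and a linear character. So the multiplicities in $\chi_V$, viewed as a function on the plane $V^*$ of linear characters of $V$, are invariant under a group $\Gamma$ of affine transformations whose linear parts form $\SL(V^*)$. If $\Gamma$ contains a nontrivial translation, then it contains all translations and the function is constant. Otherwise $\Gamma\cong\SL_2(7)$. Its central involution then has a unique fixed point, and $\Gamma$ fixes this point and is transitive on the others. In both cases
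\begin{equation} \label{E:affine}
	\chi_V=b_V\rho_V+s_V\lambda_V
\end{equation}
with $\lambda_V\in V^*$ and integers $b_V\geq 0$, $s_V\geq-b_V$. Since $V$ does not act by scalars, $b_V\geq1$. Thus $n=49b_V+s_V\geq48b_V\geq 48$. As $7\mid n$, we have $n\geq49$, and \eqref{E:linear} gives $v(T)\geq47+8=55$.

We finish by showing that the hypothesis of (2) cannot hold. Suppose that it does. Automorphisms of $T$ lift to $\Omega$, so $\ol{S^\circ}$ is $W$-invariant, and $S^\circ=S$. Choose $\wh x$ and $\wh y$ of order $7$. They commute with their commutator, so they generate an isomorphic lift of $S$. Let $\chi$ be its character. Then \eqref{E:affine} applies to $\chi|_V$ for each of the eight maximal subgroups $V$. Since $s_V^7=\chi(z)^7$, the integers $s=s_V$ and $b=b_V$ do not depend on $V$, and $7\mid s$ because $7\mid n$. By \eqref{E:affine},
\[
	\sum_{u\in V}\chi(u)\equiv49b \pmod{343},\qquad \sum_{u\in\la z\ra}\chi(u)\equiv0\pmod{49}.
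\]
Hence
\[
	0\equiv\sum_{u\in S}\chi(u)=\sum_V\sum_{u\in V}\chi(u)-7\sum_{u\in\la z\ra}\chi(u)\equiv 8\cdot49b\pmod{343}.
\]
So $7\mid b$ and $n\geq48\cdot7>98$, a contradiction.
\end{proof}

\section{The exoticity index} \label{S:lower}

It remains to pass from simple groups to an arbitrary realizing group. We do this one chief factor at a time.

\begin{lem} \label{T:chief}
Let $G$ be a finite group realizing $\CF$ with $v(G)\leq96$. Let $C$ be a chief factor of $G$ which has order divisible by $7$ and is not centralized by $S$. Then one of the following holds.
\begin{enumerate}
\item $C$ is abelian and $v(C)\geq57$.
\item $C\cong\BM^k$ and $v(C)=6k\geq|W|$.
\item $C$ is a nonabelian simple group with $v(C)\geq55$, whose Schur multiplier has order prime to $7$. The action of $S$ embeds it in $\Inn(C)\cong C$, and $7$ divides $|\Out_C(S)|$.
\end{enumerate}
In all cases $v(C)\geq48$.
\end{lem}

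\begin{proof}
If $C$ is abelian, then after extending scalars it is an $\CF$-stable module, and (1) follows from Proposition~\ref{T:modular}(2).

Otherwise $C=T_1\times\dots\times T_k$ with isomorphic nonabelian simple factors, and $k\leq v(C)\leq96$. By Lemma~\ref{T:ample}(5), applied to the complex permutation module, $S$ normalizes every factor. Hence so does its normal closure $N$. Now $N$ is perfect, and $\Out(T_j)$ is solvable by the classification. So $N$ acts through homomorphisms $\pi_j\colon N\to\Inn(T_j)\cong T_j$. Choose $j$ with $\pi_j(S)\neq1$. By Lemma~\ref{T:ample}(2) and (3), $\pi_j$ identifies $S$ with an ample subgroup of $T=T_j$.

The stabilizer of $T_j$ in $N_G(S)$ has index at most $k$. So its image $W_j$ in $\Out_G(S)=W$ has index at most $k$, and every automorphism of $S$ whose class lies in $W_j$ extends to an automorphism of $T$.

If $T\cong\BM$, then $W_j\leq\Out_T(S)$ by (M1). As $W_j$ is a $7'$-group, Proposition~\ref{T:monster}(1) gives $|W_j|\leq6$, and (2) holds. If $T\not\cong\BM$, then $v(T)\geq55$ by Proposition~\ref{T:simple}(1). This forces $k=1$ and $W_j=W$, so (3) follows from Proposition~\ref{T:simple}(2).
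\end{proof}

Together with Theorem~\ref{T:construction}, the next result proves Theorems~\ref{T:main1} and~\ref{T:main2}.

\begin{thm} \label{T:lower}
Let $G$ be a finite group realizing $\CF$. Then $v(G)\geq|W|$. If equality holds, then $G/O_{7'}(G)\cong\BM\wr H$ for a transitive $7'$-subgroup $H$ of $\Sigma_{|W|/6}$.
\end{thm}

\begin{proof}
Assume that $v(G)\leq|W|$, so that $v(G)\leq96$. By Sylow's theorem in $SO_{7'}(G)$, the group $G/O_{7'}(G)$ also realizes $\CF$. So we may assume that $O_{7'}(G)=1$. Let $N$ be the normal closure of $S$, and choose $R\unlhd G$ such that $C=N/R$ is a chief factor of $G$. Then $C$ is nonabelian because $N$ is perfect. Also $S\not\leq R$, so $S$ embeds in $C$. Thus $C$ satisfies (2) or (3) of Lemma~\ref{T:chief}.

Suppose that (3) holds. Then $v(R)\leq96-55<48$. By Lemma~\ref{T:chief}, every chief factor of $G$ below $R$ of order divisible by $7$ is centralized by $S$, hence by $N$. In particular all these factors are abelian, so $R$ is $7$-solvable. Moreover $N$ centralizes the factors of a normal series of $O_7(R)$, so it induces a $7$-group of automorphisms of $O_7(R)$. Being perfect, $N$ centralizes $O_7(R)$. Since $O_{7'}(R)=1$, the Hall-Higman lemma gives $R=C_R(O_7(R))\leq O_7(R)$. So $N$ is a perfect central extension of $C$ by the $7$-group $R$. The condition on the Schur multiplier now yields $R=1$. But then $7$ divides the order of $\Out_N(S)\leq W$, a contradiction.

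Hence $C\cong\BM^k$ with $6k\geq|W|\geq v(G)$, and therefore $v(G)=6k=|W|$. It follows that $R$ is a normal $7'$-subgroup, so $R=1$. Likewise $C_G(N)$, which meets $N$ trivially, is a normal $7'$-subgroup and is trivial. By (M1),
\[
	\BM^k\cong N\leq G\leq\Aut(N)\cong\BM\wr\Sigma_k.
\]
Thus $G\cong\BM\wr H$, where $H=G/N$ is a $7'$-subgroup of $\Sigma_k$. It is transitive because $N$ is a minimal normal subgroup of $G$.
\end{proof}

\begin{rmk} \label{R:table}
The table compares the groups $S\wr\Sigma_{|X|/|S|}$ given by the minimal left characteristic bisets $X$ of \cite{Park2011} with the groups $\BM\wr H$ of Theorem~\ref{T:construction}, where $H$ has degree $k$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Out_\CF(S)$ & $|X|/|S|$ & Bound in \cite{Park2011} & $k$ & $|\BM\wr H|_7$ & $e(\CF)$\\
\hline
$D_{16}\times3$ & $134448$ & $425744$ & $8$ & $7^{48}$ & $45$\\\hline
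$6^2{:}2$ & $201672$ & $638620$ & $12$ & $7^{72}$ & $69$\\\hline
$SD_{32}\times3$ & $268896$ & $851496$ & $16$ & $7^{96}$ & $93$\\\hline
\end{tabular}
\end{center}
By \cite{RV}, these are the only exotic fusion systems on extraspecial groups of order $\ell^3$ and exponent $\ell$, for any odd prime $\ell$. So the exoticity index is now known for every saturated fusion system on such a group.
\end{rmk}

\end{document}
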